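\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\PCM}{\mathbb{PCM}}
\newcommand{\CM}{\mathbb{CM}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{A Short Construction of Bialgebra Cyclic Homology\\ with Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Connes and Moscovici attached a cocyclic module to a Hopf algebra with a
modular pair in involution \cite{CM98,CM99}. Their complex was later
described in terms of coinvariants \cite{Crainic,KR}, and Hajac,
Khalkhali, Rangipour and Sommerh\"auser \cite{HKRS} extended it to module
coalgebras with stable anti-Yetter-Drinfeld (aYD) coefficients. Kaygun
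\cite[Theorem~4.4]{Kaygun} then showed that neither the antipode nor the
aYD condition is needed. One first divides by the linear span $I_*$ of
the images of the commutators between the bialgebra action and the powers
of the cyclic operator $t$, and then takes coinvariants. The result is
always cocyclic, and it agrees with the Connes--Moscovici complex in the
classical case. We give a short, self-contained proof of this theorem.

The main difficulty is to show that the cofaces preserve $I_*$. An
individual coface does not commute with $t$, and \cite{Kaygun} deals with
this by expanding its products with commutators for every power of $t$.
Later treatments are categorical. Kaygun and Khalkhali \cite{Bivariant}
define a largest equivariant quotient by extension of scalars from an
amalgamated product of algebras. The cofaces then descend by definition,
but this alone does not identify the kernel with a span of commutators.
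Kaygun \cite[Section~4]{Universal} proves a general approximation theorem
for comodules over an exact comonad. Both papers work with a presentation
of the para-cyclic category that records how a coface passes an arbitrary
power of $t$.

Our observation is that the equivariant cofaces, \emph{taken together as
one map into a direct sum}, do intertwine $t$ with a single equivariant
operator, a twisted cyclic shift. Such a map kills all the commutators at
once. No coface has to be moved past a commutator or a higher power of
$t$, and no auxiliary category or algebra is needed. The same principle
gives the comparison with the Hopf theory, the descent of the
codegeneracies, and a finite presentation of the cocyclic module.

To our knowledge this step, Lemma~\ref{cofaces}, is new. The other
ingredients are known, and we prove them in the short form we need. The
Leibniz identities in Lemma~\ref{universal} and the use of stability in
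Lemma~\ref{basic} are from \cite{Kaygun}, and the universal property is
the point of view of \cite{Bivariant}. Theorem~\ref{classical} is due to
\cite{HKRS}; our aYD calculation is the one made for the last coface in
\cite[Section~3]{Excision}. The identification of the coinvariants is the
standard untwisting of a diagonal action, as in \cite{Crainic,KR,HKRS}.
Untwisting along the first tensor factor, rather than the last, yields the
Connes--Moscovici operators directly, without the intermediate complex of
\cite[Theorems~3.15--3.17]{Kaygun}.

The paper is arranged as follows. Section~\ref{conventions} fixes
terminology. Section~\ref{old} introduces the basic operators and recovers
the Connes--Moscovici complex. Section~\ref{new} constructs the bialgebra
theory and proves the main result, Theorem~\ref{main}.

\section{Notation and conventions}\label{conventions}

We work over an arbitrary field $k$. The letter $B$ denotes a unital and
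counital bialgebra. As in \cite{Kaygun}, a Hopf algebra $H$ always has a
bijective antipode $S$. Modules and comodules are left ones, and we use
Sweedler's notation. Tensor products of modules carry the diagonal action,
and $L_b$ is the action of $b\in B$. The coinvariants of a module $M$ are
${}_BM=M/B^+M$, where $B^+=\ker\epsilon$.

Throughout, $X$ is a $B$--module coalgebra, so that
$\Delta(bx)=b_{(1)}x_{(1)}\otimes b_{(2)}x_{(2)}$, and $Y$ is both a
$B$--module and a $B$--comodule. We call $Y$ \emph{stable} if
$y_{(-1)}y_{(0)}=y$ for all $y\in Y$; this is $0$--stability in
\cite{Kaygun}. Over a Hopf algebra, $Y$ is \emph{aYD} if
\[
(hy)_{(-1)}\otimes(hy)_{(0)}
 =h_{(1)}y_{(-1)}S^{-1}(h_{(3)})\otimes h_{(2)}y_{(0)} .
\]

Following \cite{Kaygun}, we do not count codegeneracies as part of the
structure; they are added in Remark~\ref{codegeneracies}. A
\emph{cosimplicial module} $Z_*$ therefore has cofaces
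$\partial_0,\ldots,\partial_{n+1}\colon Z_n\to Z_{n+1}$ satisfying
\begin{equation}\label{cosimplicial}
\partial_i\partial_j=\partial_{j+1}\partial_i\qquad(i\leq j).
\end{equation}
We consider operators $t\colon Z_n\to Z_n$ such that, on $Z_n$,
\begin{equation}\label{rotation}
\partial_it=t\partial_{i+1}\quad(0\leq i\leq n),\qquad
\partial_{n+1}=t\partial_0 .
\end{equation}
Then $Z_*$ is \emph{para-cocyclic} if $t$ is invertible, and
\emph{cocyclic} if $t^{n+1}=id$ on $Z_n$. We speak of a cosimplicial or
para-cocyclic $B$--module when the structure maps are $B$--linear. Our $t$
is written $\tau^{-1}$ in \cite{Kaygun}.

\section{The Connes--Moscovici cyclic homology}\label{old}

\begin{defn}
Let $\T_n=\T_n(X,Y)=X^{\otimes n+1}\otimes Y$, with the factors $X$
numbered from $0$ to $n$. For $x\in X$, $w\in X^{\otimes n}$ and $y\in Y$,
put
\[
t(x\otimes w\otimes y)=w\otimes y_{(-1)}x\otimes y_{(0)} .
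\]
For $0\leq i\leq n$, the \emph{inner coface} $\partial_i$ applies $\Delta$
to the $i$-th factor. The inner cofaces are $B$--linear because $\Delta$
is. The last coface is $\partial_{n+1}=t\partial_0$. We write
$\pi\colon\T_n\to{}_B\T_n$ for the projection.
\end{defn}

\begin{lem}\label{basic}
These operators satisfy \eqref{cosimplicial} and \eqref{rotation}. If $B$
is a Hopf algebra, then $t$ is invertible. If $Y$ is stable, then
$\pi t^{n+1}=\pi$ on $\T_n$.
\end{lem}

\begin{proof}
For $i<n$, both $\partial_it$ and $t\partial_{i+1}$ split factor $i+1$ and
move factor $0$ to the end. For $i=n$,
\[
\partial_nt(x\otimes w\otimes y)
 =w\otimes y_{(-2)}x_{(1)}\otimes y_{(-1)}x_{(2)}\otimes y_{(0)}
 =t^2\partial_0(x\otimes w\otimes y).
\]
This gives \eqref{rotation}. For $j\leq n$, equation \eqref{cosimplicial}
on $\T_n$ follows from coassociativity. For $j=n+1$ we have
\[
\partial_i\partial_{n+1}=\partial_it\partial_0
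 =t\partial_{i+1}\partial_0=t\partial_0\partial_i=\partial_{n+2}\partial_i .
\]
The third equality is \eqref{cosimplicial} for the pair $(0,i)$. It is
already known for $i\leq n$, and for $i=n+1$ it is the case $i=0$ of this
display.

Over a Hopf algebra, the inverse of $t$ is
$w\otimes x\otimes y\mapsto S^{-1}(y_{(-1)})x\otimes w\otimes y_{(0)}$.
Finally, if $Y$ is stable and $z\in X^{\otimes n+1}$, then
\[
t^{n+1}(z\otimes y)=y_{(-1)}z\otimes y_{(0)}
 =y_{(-2)}z\otimes y_{(-1)}y_{(0)}=L_{y_{(-1)}}(z\otimes y_{(0)}),
\]
and $\pi$ sends the last expression to $\pi(z\otimes y)$.
\end{proof}

\begin{defn}
Let $Y$ be a stable aYD module over $H$. The \emph{Connes--Moscovici
complex} is $\mathcal{C}_n(H,Y)=H^{\otimes n}\otimes Y$ with the following
operators. The coface $d_0$ inserts $1$ on the left, $d_i$ applies
$\Delta$ to the $i$-th copy of $H$ for $1\leq i\leq n$, and $d_{n+1}$
applies the coaction to $Y$. The cyclic operator is the identity in degree
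$0$, and otherwise
\[
t_{\mathcal C}(h^1\otimes\cdots\otimes h^n\otimes y)
 =S(h^1)\cdot(h^2\otimes\cdots\otimes h^n\otimes y_{(-1)}\otimes y_{(0)}).
\]
\end{defn}

\begin{thm}\label{classical}
Let $Y$ be a stable aYD module over $H$. The operators of $\T_*(X,Y)$
descend to ${}_H\T_*(X,Y)$ and make it cocyclic. For $X=H$, the map
$v\mapsto\pi(1\otimes v)$ is an isomorphism
$\mathcal{C}_*(H,Y)\cong{}_H\T_*(H,Y)$ that respects the cofaces and the
cyclic operators.
\end{thm}

\begin{proof}
The aYD condition gives
\begin{align*}
tL_h(x\otimes w\otimes y)
 &=h_{(2)}w\otimes h_{(3)}y_{(-1)}S^{-1}(h_{(5)})h_{(1)}x\otimes h_{(4)}y_{(0)}\\
 &=L_{h_{(2)}}t\bigl(S^{-1}(h_{(3)})h_{(1)}x\otimes w\otimes y\bigr).
\end{align*}
Since $S^{-1}(h_{(2)})h_{(1)}=\epsilon(h)1$, it follows that
$\pi tL_h=\epsilon(h)\pi t$. So $t$ descends, and hence so do all the
cofaces. The quotient is cocyclic by Lemma~\ref{basic}.

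Now let $X=H$, so that $\T_n=H\otimes\mathcal{C}_n$. The identity
$h\otimes v=L_{h_{(1)}}(1\otimes S(h_{(2)})v)$ shows that
\begin{equation}\label{untwist}
\pi(h\otimes v)=\pi(1\otimes S(h)v).
\end{equation}
The map $p(h\otimes v)=S(h)v$ satisfies $pL_a=\epsilon(a)p$ and
$p(1\otimes v)=v$. By \eqref{untwist}, it induces an inverse of
$v\mapsto\pi(1\otimes v)$. The definitions give
$\partial_i(1\otimes v)=1\otimes d_iv$ for all $i$. For $n\geq1$,
\[
t(1\otimes h^1\otimes\cdots\otimes h^n\otimes y)
 =h^1\otimes\cdots\otimes h^n\otimes y_{(-1)}\otimes y_{(0)},
\]
and applying $p$ gives the formula for $t_{\mathcal C}$. In degree $0$
both cyclic operators are the identity.
\end{proof}

\section{Cyclic homology for bialgebras}\label{new}

We return to an arbitrary bialgebra $B$. From now on $Y$ is stable, but
need not be aYD.

\begin{defn}
Let $E=\{0,1,2,\ldots\}$. When $B$ is a Hopf algebra, take $E=\mathbb{Z}$
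instead, as in \cite[Definition~4.1]{Kaygun}. Put
\[
I_n=\sum_{b\in B,\ j\in E}[L_b,t^j](\T_n),\qquad
\PCM_n(X,Y)=\T_n/I_n ,
\]
and let $q\colon\T_n\to\PCM_n$ be the projection.
\end{defn}

\begin{lem}\label{universal}
The operators $L_b$ and $t^j$, for $b\in B$ and $j\in E$, descend to
$\PCM_n$, where $t^j$ is $B$--linear. Moreover, let $u$ be an endomorphism
of a $B$--module $M$, invertible if $E=\mathbb{Z}$. Then every $B$--linear
map $f\colon\T_n\to M$ with $ft=uf$ vanishes on $I_n$.
\end{lem}

\begin{proof}
The Leibniz identities
\[
L_a[L_b,t^j]=[L_{ab},t^j]-[L_a,t^j]L_b,\qquad
t^i[L_b,t^j]=[L_b,t^{i+j}]-[L_b,t^i]t^j
\]
show that the operators descend, and $[L_b,t^j]$ vanishes on the quotient
by definition. For the last claim, $f[L_b,t^j]=[L_b,u^j]f=0$.
\end{proof}

\begin{lem}\label{cofaces}
Every coface maps $I_n$ into $I_{n+1}$.
\end{lem}

\begin{proof}
Let $M$ be the direct sum of $n+1$ copies of $\PCM_{n+1}$. Define
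$f\colon\T_n\to M$ and $u\colon M\to M$ by
\[
f=(q\partial_0,\ldots,q\partial_n),\qquad
u(z_0,\ldots,z_n)=(tz_1,\ldots,tz_n,t^2z_0).
\]
Both maps are $B$--linear, and $u$ is invertible if $E=\mathbb{Z}$. The
relations \eqref{rotation} give $ft=uf$. Hence $f(I_n)=0$ by
Lemma~\ref{universal}. This proves the claim for the inner cofaces, and so
also for $\partial_{n+1}=t\partial_0$.
\end{proof}

\begin{thm}[Kaygun]\label{main}
Let $B$ be a bialgebra, $X$ a $B$--module coalgebra and $Y$ a stable
$B$--module/comodule.
\begin{enumerate}
\item[(i)] $\PCM_*(X,Y)$ is a cosimplicial $B$--module with a $B$--linear
operator $t$ satisfying \eqref{rotation}. If $B$ is a Hopf algebra, it is
a para-cocyclic $B$--module.
\item[(ii)] $\CM_*(X,Y):={}_B\PCM_*(X,Y)$ is a cocyclic module.
\item[(iii)] If $B=H$ is a Hopf algebra and $Y$ is also aYD, then
$\CM_*(X,Y)={}_H\T_*(X,Y)$. In particular
$\CM_*(H,Y)\cong\mathcal{C}_*(H,Y)$ as cocyclic modules, so $\CM_*(H,Y)$
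computes the Connes--Moscovici cyclic homology of $H$ with coefficients
in $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemmas~\ref{universal} and~\ref{cofaces}, all the operators descend
to $\PCM_*$, including $t^{-1}$ in the Hopf case. They inherit the
relations of Lemma~\ref{basic}. The inner cofaces and $t$ are $B$--linear
on $\PCM_*$, and therefore so is the last coface.

(ii) Being $B$--linear, the operators descend further to $\CM_*$. The
projection $\T_n\to\CM_n$ factors through $\pi$, so $t^{n+1}=id$ on
$\CM_n$ by Lemma~\ref{basic}.

(iii) Apply Lemma~\ref{universal} to $f=\pi$, taking for $u$ the cyclic
operator of ${}_H\T_n$ given by Theorem~\ref{classical}. This operator has
finite order, and it is $H$--linear because the action is trivial. Thus
$I_n\subseteq H^+\T_n$, so $\CM_*={}_H\T_*$. The rest is
Theorem~\ref{classical}.
\end{proof}

The next consequence shows that finitely many powers of $t$ suffice. In
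particular, for a Hopf algebra the two choices of $E$ give the same
cocyclic module.

\begin{cor}
$\CM_n(X,Y)=\T_n\big/\sum_{j=0}^{n}t^j(B^+\T_n)$.
\end{cor}

\begin{proof}
Call the denominator $N$. The kernel $I_n+B^+\T_n$ of $\T_n\to\CM_n$ is
preserved by $t$, so it contains $N$. Conversely, $\pi t^{n+1}=\pi$ shows
that $t$ preserves $N$ and has finite order on the trivial $B$--module
$\T_n/N$. Hence $I_n\subseteq N$ by Lemma~\ref{universal}.
\end{proof}

\begin{rem}\label{codegeneracies}
Suppose that $X$ has a $B$--linear counit. Then Theorem~\ref{main} also
holds with codegeneracies. For $0\leq i\leq n+1$, let
$e_i\colon\T_{n+1}\to\T_n$ apply the counit to the $i$-th factor. These
maps are $B$--linear, with $e_it=te_{i+1}$ for $i\leq n$ and
$e_{n+1}t=e_0$. They descend to $\PCM_*$ by Lemma~\ref{universal}, applied
to
\[
f=(qe_0,\ldots,qe_{n+1}),\qquad
u(z_0,\ldots,z_{n+1})=(tz_1,\ldots,tz_{n+1},z_0).
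\]
Put $\sigma_i=e_{i+1}$ for $0\leq i\leq n$. The relations just listed give
$t\sigma_i=\sigma_{i-1}t$ for $i\geq1$ and $t\sigma_0=\sigma_nt^2$. They
also give $\sigma_n\partial_{n+1}=e_0\partial_0=id$ and
$\sigma_i\partial_{n+1}=te_{i+2}\partial_0=\partial_n\sigma_i$ for $i<n$.
The remaining identities involve only the $\sigma_i$ and the inner
cofaces, and follow from the counit axioms. Under the isomorphism in
(iii), $\sigma_i$ applies $\epsilon$ to $h^{i+1}$, which is the
Connes--Moscovici codegeneracy.
\end{rem}

\begin{thebibliography}{9}

\bibitem{CM98}
A.~Connes and H.~Moscovici, \emph{Hopf algebras, cyclic cohomology and the
transverse index theorem}, Comm. Math. Phys. \textbf{198} (1998), 199--246.

\bibitem{CM99}
A.~Connes and H.~Moscovici, \emph{Cyclic cohomology and Hopf algebras},
Lett. Math. Phys. \textbf{48} (1999), 97--108.

\bibitem{Crainic}
M.~Crainic, \emph{Cyclic cohomology of Hopf algebras}, J. Pure Appl.
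Algebra \textbf{166} (2002), 29--66.

\bibitem{HKRS}
P.~M. Hajac, M.~Khalkhali, B.~Rangipour and Y.~Sommerh\"auser,
\emph{Hopf-cyclic homology and cohomology with coefficients}, C. R. Math.
Acad. Sci. Paris \textbf{338} (2004), 667--672.

\bibitem{Kaygun}
A.~Kaygun, \emph{Bialgebra cyclic homology with coefficients, Part I},
arXiv:math/0408094. Statement numbers refer to this preprint. See also
\emph{Bialgebra cyclic homology with coefficients}, $K$-Theory \textbf{34}
(2005), 151--194.

\bibitem{Universal}
A.~Kaygun, \emph{The universal Hopf-cyclic theory}, J. Noncommut. Geom.
\textbf{2} (2008), 333--351.

\bibitem{Excision}
A.~Kaygun and M.~Khalkhali, \emph{Excision in Hopf cyclic homology},
arXiv:math/0511026.

\bibitem{Bivariant}
A.~Kaygun and M.~Khalkhali, \emph{Bivariant Hopf cyclic cohomology},
arXiv:math/0606341.

\bibitem{KR}
M.~Khalkhali and B.~Rangipour, \emph{Invariant cyclic homology},
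$K$-Theory \textbf{28} (2003), 183--205.

\end{thebibliography}

\end{document}
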